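\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{f^{\mathrm{stat}}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\title[A stochastic Fokker-Planck equation with large noise]{Invariant measures for a stochastic Fokker-Planck equation with noise of arbitrary intensity}
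\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kinetic Fokker-Planck equation on the torus with a force that is white in time. For a small enough intensity $\lambda$, De Moor, Rodrigues and Vovelle obtained a unique, exponentially mixing invariant measure of given mass in the $L^2$ space with inverse Maxwellian weight. We prove existence, uniqueness and exponential mixing in that space for every $\lambda$, and for forces that are only continuous in space. Solutions approach a stationary solution exponentially fast, almost surely for all $\lambda$ and in $p$-th moment when $p\lambda^2<2$. This threshold is sharp. In particular, mixing in the $1$-Wasserstein distance holds for $|\lambda|<\sqrt2$ and can fail for $|\lambda|=\sqrt2$. The proof combines a fractional moment estimate along characteristics with the ergodicity of the $n$-point motions.
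\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior for large times of the solutions to
\begin{equation}\label{FP}
\dd f+v\cdot\nabla_xf\,\dd t+\lambda\nabla_vf\odot\dd W_t=\cQ(f)\,\dd t,
\qquad \cQ(f)=\Delta_vf+\dv_v(vf).
\end{equation}
Here $z=(x,v)$ ranges over $E=\T^N\times\R^N$, with $\T^N=\R^N/\Z^N$, and $\odot$ is the Stratonovich scalar product. The equation describes particles in a heat bath at temperature one, all pushed by the same random force. De Moor, Rodrigues and Vovelle \cite[Theorem~1.3]{DRV} proved that it has a unique, exponentially mixing invariant measure of given mass when $|\lambda|<\lambda_0$, where $\lambda_0<1$ is a non-explicit constant produced by hypocoercive energy estimates. Our purpose is to remove this restriction.

\medskip
\noindent\textbf{The noise.}
Let $(\beta_j)_{j\ge0}$ be independent two-sided Brownian motions relative to a filtration $(\cF_t)_{t\in\R}$ satisfying the usual conditions, and let $W_t(x)=\sum_jF_j(x)\beta_j(t)$ with Borel maps $F_j\colon\T^N\to\R^N$. We collect the coefficients in the operator $\sigma(x)\colon\ell^2\to\R^N$, $h\mapsto\sum_jh_jF_j(x)$. We write $|\sigma(x)|$ for its operator norm and set $a=\sigma\sigma^*$. Our hypotheses are
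\begin{gather}
|\sigma(x)|\le1\quad\text{for all }x\in\T^N,\tag{H}\label{H}\\
\sigma\text{ is continuous for the operator norm.}\tag{C}\label{C}
\end{gather}
Under \eqref{C}, $\varpi$ denotes the modulus of continuity of $\sigma$. In \cite{DRV} the $F_j$ are $\mathcal C^1$ and $\sum_j(\|F_j\|_\infty^2+\|\nabla_x F_j\|_\infty^2)\le1$. This implies \eqref{H} and \eqref{C}, with $\varpi(\delta)\le\delta$.

\medskip
\noindent\textbf{Solving \eqref{FP} in $L^2$.}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(E)$. A \emph{solution} starting from $\fin$ at time $s$ is a progressively measurable $L^2$-valued process $f$ such that $f,\nabla_vf\in L^2(\Omega\times(s,t)\times E)$ for all $t>s$, and such that, for all $\varphi\in\mathcal C_c^\infty(E)$ and $t\ge s$, almost surely,
\begin{multline}\label{weak}
\langle f(t),\varphi\rangle=\langle\fin,\varphi\rangle+\lambda\sum_j\int_s^t\langle f,F_j\cdot\nabla_v\varphi\rangle\,\dd\beta_j\\
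+\int_s^t\Big\langle f,\ v\cdot\nabla_x\varphi-v\cdot\nabla_v\varphi+\Delta_v\varphi+\frac{\lambda^2}2\dv_v(a\nabla_v\varphi)\Big\rangle\,\dd r .
\end{multline}
The solutions built in \cite[Theorems~1.1 and~1.2]{DRV} are of this kind. Our first statement extends \cite[Theorem~1.1]{DRV} to rough coefficients.

\begin{theorem}\label{thm:L2}
Assume \eqref{H}. Let $\lambda,s\in\R$ and let $\fin\in L^2(\Omega;L^2)$ be $\cF_s$-measurable. There is a unique solution $f(t)=S_{s,t}\fin$. It has a version with continuous paths in $L^2$, it is nonnegative if $\fin$ is, and almost surely
\begin{equation}\label{energy}
\|f(t)\|^2+2\int_s^t\|\nabla_vf\|^2\,\dd r=\|\fin\|^2+N\int_s^t\|f\|^2\,\dd r .
\end{equation}
\end{theorem}

We abbreviate $S_{0,t}$ to $S_t$.

\medskip
\noindent\textbf{Solving \eqref{FP} in weighted spaces.}
For $\tau>0$ let $H_\tau$ be the Hilbert space with norm
\[
\|f\|_{H_\tau}^2=\int_Ef^2e^{|v|^2/\tau}\,\dd z .
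\]
It contains the Maxwellians of temperature less than $\tau$. In particular $\cM(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$ lies in $H_\tau$ if and only if $\tau>1$. The space used in \cite{DRV} is $H_2$, since $\|\cM^{-1/2}f\|=(2\pi)^{N/4}\|f\|_{H_2}$, and the Cauchy problem is solved there for $|\lambda|<1$. The next theorem says that, measured in $p$-th moment, solutions cool down at least to the temperature
\[
T_p=1+\tfrac12\,p\lambda^2 .
\]

\begin{theorem}\label{thm:loc}
Assume \eqref{H} and \eqref{C}. Let $\lambda\in\R$, $p>0$, $\tau_0>0$, $\tau_\infty>T_p$, and set
\[
\tau(t)=e^{-2t}\tau_0+(1-e^{-2t})\tau_\infty .
\]
For $0<t_0<t_1$ there is a constant $C$ such that, for all $f\in H_{\tau_0}$,
\begin{equation}\label{loc}
\sup_{0\le t\le t_1}\E\|S_tf\|^p_{H_{\tau(t)}}+\E\sup_{t_0\le t\le t_1}\|S_tf\|^p_{H_{\tau(t)}}\le C\|f\|^p_{H_{\tau_0}} .
\end{equation}
The mass $\int_ES_tf\,\dd z$ is constant. For every $\tau>1$ and $f\in H_\tau$, the path $t\mapsto S_tf$ is almost surely continuous from $(0,\infty)$ to $H_\tau$, and \eqref{FP} defines a Markov semigroup on $H_\tau$ with the Feller property.
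\end{theorem}

The last sentence holds for all $\lambda$ because $T_p\to1$ as $p\to0$.

\medskip
\noindent\textbf{Large-time behavior.}
Our main result is the following. We set $X^\tau_{\bar\rho}=\{f\in H_\tau;\ \int_Ef\,\dd z=\bar\rho\}$.

\begin{theorem}\label{thm:inv}
Assume \eqref{H} and \eqref{C}, and let $\lambda\in\R$ be arbitrary. Equation \eqref{FP} has a stationary solution $(\fs(t))_{t\in\R}$ which, almost surely, is a probability density belonging to $H_\tau$ for all $\tau>1$. Let $\tau>1$ and $\bar\rho\in\R$.
\begin{itemize}
\item[$(i)$] The law $\mu_{\bar\rho}$ of $\bar\rho\fs(0)$ is the only invariant probability measure on $X^\tau_{\bar\rho}$.
\item[$(ii)$] If $p>0$ and $p\lambda^2<2(\tau-1)$, there are $C,\kappa>0$ such that
\begin{equation}\label{mix}
\big(\E\|S_tf-\bar\rho\fs(t)\|_{H_\tau}^p\big)^{1/p}\le Ce^{-\kappa t}\|f\|_{H_\tau}
\qquad\text{for all }f\in X^\tau_{\bar\rho},\ t\ge0 .
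\end{equation}
The rate $\kappa$ depends only on $N$, $\tau$, $p$ and an upper bound for $|\lambda|$. The constant $C$ depends only on $N$, $\tau$, $p$, $\lambda$ and, if $p<2$, on $\varpi$.
\item[$(iii)$] There is $\kappa'>0$ such that, for every $f\in X^\tau_{\bar\rho}$, almost surely $e^{\kappa't}\|S_tf-\bar\rho\fs(t)\|_{H_\tau}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Take $\tau=2$ and let $\Psi\colon X^2_{\bar\rho}\to\R$ be $1$-Lipschitz. If $|\lambda|<\sqrt2$, the choice $p=1$ gives
\begin{equation}\label{W1}
|\E\Psi(S_tf)-\langle\Psi,\mu_{\bar\rho}\rangle|\le Ce^{-\kappa t}\|f\|_{H_2},\qquad t\ge0,
\end{equation}
with $\kappa$ depending only on $N$. This is the mixing estimate of \cite[Theorem~1.3]{DRV}. If $|\lambda|\ge\sqrt2$ and $0\le\Psi\le1$, the inequality $\min(1,y)\le y^p$ bounds the same quantity by $C^pe^{-p\kappa t}\|f\|^p_{H_2}$, for any $p<2/\lambda^2$.

Our last result shows that the conditions in these theorems are needed.

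\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[$(i)$] Let $F_0$ be a constant unit vector and $F_j=0$ for $j\ge1$. For $\tau>1$, $\E\|\fs(0)\|^p_{H_\tau}$ is finite if and only if $p\lambda^2<2(\tau-1)$. In particular \eqref{W1} fails when $|\lambda|\ge\sqrt2$ and $\bar\rho\ne0$.
\item[$(ii)$] For every continuous noise with $\max|\sigma|=1$, estimate \eqref{mix} holds for no choice of $C$, $\kappa$ independent of $\bar\rho$ when $p\lambda^2>2(\tau-1)$.
\item[$(iii)$] For every noise satisfying \eqref{H} and \eqref{C}, every $\lambda$ and every $\tau<1$, almost surely $\fs(0)\notin H_\tau$.
\item[$(iv)$] Let $N\ge2$ and $\lambda^2(1-e^{-2t})>2$. There is a discontinuous noise satisfying \eqref{H} for which, almost surely, $S_t\cM\notin H_2$.
\end{itemize}
\end{theorem}

\medskip
\noindent\textbf{Further comments.}
The example in $(i)$ comes from \cite[Proposition~4.1 and Remark~4.2]{DRV}. It is used there to show that second moments require $|\lambda|<1$, and it is observed that mixing needs no further smallness in that explicit case. We know of no later improvement of \cite[Theorem~1.3]{DRV}. Among related works, \cite{DV} studies diffusion limits for a bounded Markovian force, \cite{LPW} gives a pathwise solution theory for rough signals that do not depend on $x$, and \cite{GGM} proves ergodicity for non-kinetic equations with transport noise.

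Several of our tools are borrowed. Deducing decay from the ergodicity of a multi-point motion goes back to \cite{DKK}; see \cite{BBP} for advection-diffusion equations. Conjugation by exponential weights is Davies' method \cite{Davies}. Bounding a fractional moment by a sum over corridors is a standard device for directed polymers \cite{Lacoin}. Brze\'zniak and Veraar \cite{BV} showed that the admissible size of a gradient noise can depend on the moment exponent. The new ingredients are the pathwise bound of Lemma~\ref{lem:path} and the estimate of its moments in Lemma~\ref{lem:frac}.

Hypothesis \eqref{C} enters Theorems~\ref{thm:loc} and~\ref{thm:inv} only through the moments of order $p<2$. Under \eqref{H} alone, the same proofs give both theorems for $p\ge2$ and $\tau>T_p$. We do not determine how $\kappa$ depends on $\lambda$. Also, the obstruction in Theorem~\ref{thm:sharp}$(ii)$ occurs at short times, and for a given $x$-dependent noise we do not exclude that $\mu_{\bar\rho}$ has further moments.

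\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:ex} proves Theorem~\ref{thm:L2} and reduces all estimates to smooth noise. Section~\ref{sec:loc} proves Theorem~\ref{thm:loc} and the decay of solutions with zero mass. Theorems~\ref{thm:inv} and~\ref{thm:sharp} are proved in Section~\ref{sec:inv}. Appendix~\ref{app} states the external results that we use.

\section{Existence and uniqueness of solutions}\label{sec:ex}

We take $s=0$ and fix a time horizon $t_1$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:ito}
Let $u$, $h$, $k=(k_j)$ be progressively measurable, with $u$ valued in $L^2$ and $u(0)\in L^2(\Omega;L^2)$. Suppose that $u$, $\nabla_vu$, $h$ and $|k|_{\ell^2}$ belong to $L^2(\Omega\times(0,t_1)\times E)$ and that, weakly,
\[
\dd u+\big(v\cdot\nabla_xu-\dv_v(vu)\big)\,\dd t=\dv_vh\,\dd t+\sum_jk_j\,\dd\beta_j .
\]
Then for each $t\le t_1$, almost surely,
\[
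\|u(t)\|^2=\|u(0)\|^2+\int_0^t\Big(N\|u\|^2-2\langle h,\nabla_vu\rangle+\sum_j\|k_j\|^2\Big)\dd r+2\sum_j\int_0^t\langle u,k_j\rangle\,\dd\beta_j .
\]
\end{lemma}

\begin{proof}
We regularize and truncate, as in \cite[Appendix~C]{DRV}. Let $u_\delta$ be a mollification of $u$ in $x$ only. It solves the same equation with $h_\delta$ and $k_\delta$. Let $\chi_\eps(v)=\chi(\eps v)$, with $\chi\in\mathcal C_c^\infty(\R^N)$ equal to $1$ near $0$. Then $\chi_\eps u_\delta$ takes values in $L^2_xH^1_v$ and its drift takes values in the dual space, so It\^o's formula for the squared norm \cite[Theorem~4.2.5]{PR} applies. The term $v\cdot\nabla_xu_\delta$ contributes zero, and
\begin{align*}
2\langle\dv_v(vu_\delta),\chi_\eps^2u_\delta\rangle&=N\|\chi_\eps u_\delta\|^2-\int_E(v\cdot\nabla\chi_\eps^2)\,u_\delta^2\,\dd z,\\
\langle\dv_vh_\delta,\chi_\eps^2u_\delta\rangle&=-\langle h_\delta,\chi_\eps^2\nabla_vu_\delta\rangle-\langle h_\delta,u_\delta\nabla\chi_\eps^2\rangle .
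\end{align*}
The functions $v\cdot\nabla\chi_\eps^2$ and $\nabla\chi_\eps^2$ are uniformly bounded and tend to $0$ pointwise. Let $\eps\to0$, then $\delta\to0$.
\end{proof}

A solution satisfies the hypotheses of the lemma with $h=(I+\frac{\lambda^2}2a)\nabla_vf$ and $k_j=-\lambda F_j\cdot\nabla_vf$. The terms containing $\lambda^2$ cancel and $\langle f,k_j\rangle=0$. This proves \eqref{energy}, and uniqueness follows by linearity.

\subsection{The characteristics}

Call the noise \emph{regular} if the $F_j$ are smooth and all but finitely many vanish. Let $B$ be an $N$-dimensional Brownian motion on an auxiliary space $(\hat\Omega,\hat\PP)$. For a regular noise, the system
\begin{equation}\label{SDE}
\dd X_t=V_t\,\dd t,\qquad\dd V_t=-V_t\,\dd t+\sqrt2\,\dd B_t+\lambda\sigma(X_t)\,\dd\beta(t)
\end{equation}
generates a flow of diffeomorphisms $\Phi_t(z)=(X_t,V_t)$ of $E$, see \cite{Kunita}. Its It\^o and Stratonovich forms coincide, the noise fields are divergence free, and the drift has divergence $-N$. Hence the Jacobian of $\Phi_t$ is $e^{-Nt}$.

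For $f\in L^2$ set $S_tf=e^{Nt}\hat\E[f\circ\Phi_t^{-1}]$, that is,
\begin{equation}\label{rep}
\langle S_tf,\varphi\rangle=\hat\E\int_Ef(z)\varphi(\Phi_t(z))\,\dd z .
\end{equation}
This process is continuous in $L^2$, with $\|S_tf\|\le e^{Nt/2}\|f\|$. If $f\in\mathcal C_c^\infty(E)$, It\^o's formula for $\varphi(\Phi_t(z))$ gives \eqref{weak}. Moreover $\nabla S_tf$ is square integrable, because the coefficients of \eqref{SDE} have bounded derivatives and so $\E\hat\E|(D\Phi_t(z))^{-1}|^2$ is bounded on $[0,t_1]\times E$. Thus $S_tf$ is a solution. By \eqref{energy} and density, this extends to all $f\in L^2$, and then to $\cF_0$-measurable data. This proves Theorem~\ref{thm:L2} for regular noise.

\subsection{Proof of Theorem~\ref{thm:L2}}\label{sec:approx}

Let $\sigma^n$ be the regular noise obtained by keeping the first $n$ fields $F_j$ and convolving them with a standard mollifier at scale $1/n$. It satisfies \eqref{H}, and $|\sigma^n-\sigma|\to0$ almost everywhere. Under \eqref{C} the convergence is uniform and the modulus of $\sigma^n$ is at most $\varpi$. Let $f^n=S^n_t\fin$ be the corresponding solutions.

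By \eqref{energy}, a subsequence of $(f^n,\nabla_vf^n)$ converges weakly in $L^2(\Omega\times(0,t_1)\times E)$. For each $t$, the right-hand side of \eqref{weak} then converges weakly in $L^2(\Omega)$. So $f^n(t)$ converges weakly for each $t$, and the limit $f$ is a solution.

Apply Lemma~\ref{lem:ito} to $u=f^n-f$, for which
\[
h=\big(I+\tfrac{\lambda^2}2a^n\big)\nabla_vu+\tfrac{\lambda^2}2(a^n-a)\nabla_vf,\qquad
k=-\lambda(\sigma^n)^*\nabla_vu-\lambda(\sigma^n-\sigma)^*\nabla_vf .
\]
With $r_n=\big\|\,|\sigma^n-\sigma|\,\nabla_vf\big\|$, the same cancellations as above and Young's inequality give
\[
-2\langle h,\nabla_vu\rangle+\sum_j\|k_j\|^2\le Cr_n^2,\qquad\sum_j\langle u,k_j\rangle^2\le\lambda^2\|u\|^2r_n^2 .
\]
By the Burkholder-Davis-Gundy and Gronwall inequalities, $\E\sup_t\|u(t)\|^2\le C\,\E\int_0^{t_1}r_n^2\,\dd t$, where the supremum runs over rational times. The right-hand side tends to $0$ by dominated convergence. Hence $f$ has a continuous version and
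\begin{equation}\label{conv}
S^n_\cdot\fin\to S_\cdot\fin\quad\text{in }L^2(\Omega;\mathcal C([0,t_1];L^2)).
\end{equation}
Positivity passes to the limit, and the proof is complete.\qed

\medskip
Two consequences will be used repeatedly. First, the norms of $H_\tau$ are lower semicontinuous on $L^2$. By \eqref{conv} and Fatou's lemma, it therefore suffices to prove moment bounds for regular noise, with constants that depend on $\sigma$ only through $\varpi$. Second, uniqueness gives $S_{s,t}=S_{r,t}S_{s,r}$ for $s\le r\le t$, and for deterministic $f$ the process $S_{r,\cdot}f$ is independent of $\cF_r$. Approximating the data by simple random variables yields the Markov property. Bounds for deterministic data thus extend to $\cF_r$-measurable data by conditioning.

\section{Localization and decay}\label{sec:loc}

The noise is regular in this section, except where we pass to the limit. For a process $m$ on $[0,t]$ we write $m^*=\sup_{r\le t}|m_r|$.

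\subsection{Heuristics}

Suppose that $\sigma$ is constant. The force then shifts all velocities by one Gaussian vector $u$ of variance at most $\lambda^2/2$ in each direction. A Maxwellian shifted by $u$ always lies in $H_2$, with norm proportional to $e^{|u|^2/2}$. The condition $p\lambda^2<2$ expresses the integrability of this norm. If $\sigma$ depends on $x$, different particles receive different shifts. But particles of speed at most $R$ can follow only $e^{O(R)}$ distinguishable paths in the torus, and this number is negligible against Gaussian factors $e^{-cR^2}$. The next two lemmas make this precise.

\subsection{A pathwise estimate}

Set
\[
\theta_t=\int_0^te^{2r}\,\dd r=\frac{e^{2t}-1}2,\qquad M_t=\int_0^te^r\sigma(X_r)\,\dd\beta(r),
\]
so that $e^tV_t=v+\sqrt2\int_0^te^r\,\dd B_r+\lambda M_t$. For $\zeta\in\R^N$, let $\hat\PP^\zeta$ be the measure under which $B'_t=B_t-(e^t-1)\zeta/\sqrt2$ is a Brownian motion on $[0,t_1]$. Its density up to time $t$ is
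\[
\exp\Big(\frac\zeta{\sqrt2}\cdot\int_0^te^r\,\dd B_r-\frac{\theta_t|\zeta|^2}4\Big).
\]
For $f,\varphi\ge0$, formula \eqref{rep} therefore gives
\begin{equation}\label{tilt}
\int_ES_tf\;e^{e^t\zeta\cdot v/2}\varphi\,\dd z
=e^{\theta_t|\zeta|^2/4}\int_Ef(z)\,e^{\zeta\cdot v/2}\,\hat\E^\zeta\big[e^{\lambda\zeta\cdot M_t/2}\varphi(\Phi_t(z))\big]\,\dd z .
\end{equation}

Fix a nonzero $f\in H_{\tau_0}$. Let $\Q$ be the following law of a triple $(z,\zeta,B)$:
\begin{itemize}
\item $z$ has density $f^2e^{|v|^2/\tau_0}/\|f\|^2_{H_{\tau_0}}$;
\item given $z$, the vector $\zeta$ is Gaussian with mean $2v/\tau_0$ and covariance $(2/\tau_0)I$;
\item given $(z,\zeta)$, the path $B$ is distributed according to $\hat\PP^\zeta$.
\end{itemize}
This law depends neither on $t$ nor on $\beta$.

\begin{lemma}\label{lem:path}
Almost surely, for all $t\le t_1$,
\[
\|S_tf\|^2_{H_{\tau(t)}}\le e^{Nt}\Big(\frac{e^{2t}\tau(t)}{\tau_0}\Big)^{N/2}\|f\|^2_{H_{\tau_0}}\;
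\E_\Q\exp\Big(\lambda\zeta\cdot M_t-\frac{\tau_\infty-1}2\,\theta_t|\zeta|^2\Big).
\]
\end{lemma}

\begin{proof}
Since $|S_tf|\le S_t|f|$, we may assume $f\ge0$. As $\hat\PP^\zeta$ is equivalent to $\hat\PP$, we have $\hat\E^\zeta\int\varphi(\Phi_t(z))^2\,\dd z=e^{Nt}\|\varphi\|^2$. Apply the Cauchy-Schwarz inequality in \eqref{tilt} and take the supremum over $\|\varphi\|\le1$. This gives
\begin{equation}\label{CS}
\int_E(S_tf)^2e^{e^t\zeta\cdot v}\,\dd z\le e^{Nt}e^{\theta_t|\zeta|^2/2}\int_Ef^2e^{\zeta\cdot v}\,\hat\E^\zeta e^{\lambda\zeta\cdot M_t}\,\dd z .
\end{equation}
Next, $e^{2t}\tau(t)=\tau_0+2\theta_t\tau_\infty$, and so
\[
e^{|v|^2/\tau(t)}=\Big(\frac{e^{2t}\tau(t)}{4\pi}\Big)^{N/2}\int_{\R^N}e^{e^t\zeta\cdot v}\,e^{-(\tau_0+2\theta_t\tau_\infty)|\zeta|^2/4}\,\dd\zeta .
\]
Integrate \eqref{CS} against this Gaussian weight. The deterministic exponents on the right add up to
\[
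\zeta\cdot v+\frac{\theta_t|\zeta|^2}2-\frac{(\tau_0+2\theta_t\tau_\infty)|\zeta|^2}4
=\frac{|v|^2}{\tau_0}-\frac{\tau_0}4\Big|\zeta-\frac{2v}{\tau_0}\Big|^2-\frac{\tau_\infty-1}2\,\theta_t|\zeta|^2 .
\]
The first two terms on the right produce the measure $\Q$.
\end{proof}

\subsection{Fractional moments}

\begin{lemma}\label{lem:frac}
Let $q>0$ and $b>q\lambda^2$. For $0<t\le t_1$ set
\[
Y_t=\E_\Q\sup_{r\le t}\exp\Big(\lambda\zeta\cdot M_r-\frac b2\,\theta_t|\zeta|^2\Big).
\]
Then $\E Y_t^q\le4$ if $q\ge1$. If $q<1$, then $\E Y_t^q\le C$, where $C$ depends only on $N$, $\lambda$, $q$, $b$, $\tau_0$, $t_1$ and $\varpi$.
\end{lemma}

\begin{proof}
We work under $\bar\PP=\PP\otimes\Q$, with the filtration generated by $\cF_r$ and the whole triple $(z,\zeta,B)$. The $\beta_j$ remain Brownian motions. For an adapted path $\gamma$ in $\T^N$, put
\[
I_r(\gamma)=\theta_t^{-1/2}\int_0^re^u\sigma(\gamma_u)\,\dd\beta(u),\qquad r\le t .
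\]
By \eqref{H}, this martingale satisfies the hypothesis of Lemma~\ref{lem:mart} with $c=1$. Note that $M=\theta_t^{1/2}I(X)$.

If $q\ge1$, we use Jensen's inequality and then \eqref{m1}, conditionally on $(z,\zeta,B)$:
\[
\E Y_t^q\le4\,\E_\Q\exp\big(\tfrac q2(q\lambda^2-b)\theta_t|\zeta|^2\big)\le4 .
\]

Now let $q<1$. Fix $\eps\in(0,1)$ such that
\begin{equation}\label{eps}
2|\lambda|\eps+(1+\eps)q\lambda^2<b .
\end{equation}
For integers $R\ge1$, let $A_R=\{R-1\le\theta_t^{1/2}|\zeta|<R\}$. All constants below are independent of $R$, $t$ and $f$.

\smallskip
\emph{Step 1: length of the path.}
We have $e^rV_r=(\tau_0/2+\theta_r)\zeta+\Xi_r$, where
\[
\Xi_r=\Big(v-\frac{\tau_0\zeta}2\Big)+\sqrt2\int_0^re^u\,\dd B'_u+\lambda M_r .
\]
Under $\Q$ the first term is a centered Gaussian vector with covariance $(\tau_0/2)I$. The other two terms have Gaussian tails by \eqref{m3}. Thus $\bar\PP(\Xi^*>y)\le C_0e^{-y^2/C_0}$. Since $\theta_t\ge t$, on $A_R$ we have $t|\zeta|\le\sqrt{t_1}\,R$, whence $tV^*\le C_1R+t_1\Xi^*$. We can therefore fix $K\ge\max(1,4\lambda^2)$ so large that
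\begin{equation}\label{length}
\bar\PP\big(A_R\cap\{tV^*>KR\}\big)\le C_0e^{-KR^2}\qquad\text{for all }R\ge1 .
\end{equation}

\smallskip
\emph{Step 2: corridors.}
Choose $\delta>0$ with $4NK\varpi(2\delta)^2\le\eps^2$, and a finite $\delta$-net of $\T^N$. Cut $[0,t]$ into $\lceil KR/\delta\rceil$ equal intervals. Let $\mathcal C_R$ be the set of deterministic paths that have values in the net and are constant on each interval. Then $\#\mathcal C_R\le e^{C_2R}$.

If $tV^*\le KR$, then $X$ moves by at most $\delta$ on each interval. So some $\gamma\in\mathcal C_R$ satisfies $d(X_u,\gamma_u)\le2\delta$ for all $u\le t$. On the event where this holds for a given $\gamma$, the process $I(X)-I(\gamma)$ coincides almost surely with the martingale
\[
m^\gamma_r=\theta_t^{-1/2}\int_0^re^u\,\one_{\{d(X_u,\gamma_u)\le2\delta\}}\big(\sigma(X_u)-\sigma(\gamma_u)\big)\,\dd\beta(u).
\]
By \eqref{m3} with $c=\eps^2/(4NK)$, we have $\bar\PP((m^\gamma)^*>\eps R)\le2Ne^{-2KR^2}$. Define
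\[
G_R=\Big\{I(X)^*\le\eps R+\max_{\gamma\in\mathcal C_R}I(\gamma)^*\Big\}.
\]
A union bound and \eqref{length} give
\begin{equation}\label{bad}
\bar\PP(A_R\setminus G_R)\le C_0e^{-KR^2}+2Ne^{C_2R-2KR^2}\le Ce^{-KR^2}.
\end{equation}

\smallskip
\emph{Step 3: summation.}
On $A_R$, the exponent defining $Y_t$ is at most $|\lambda|R\,I(X)^*-\frac b2(R-1)^2$. For deterministic $\gamma$, the process $I(\gamma)$ depends only on $\beta$, and so it can be taken out of $\E_\Q$. Hence
\[
Y_t\le\sum_{R\ge1}e^{-b(R-1)^2/2}\Big(e^{|\lambda|\eps R^2}\sum_{\gamma\in\mathcal C_R}e^{|\lambda|RI(\gamma)^*}+Z_R\Big),
\qquad Z_R=\E_\Q\big[\one_{A_R\setminus G_R}e^{|\lambda|RI(X)^*}\big].
\]
By the Cauchy-Schwarz inequality, \eqref{m2} and \eqref{bad},
\[
\E Z_R^q\le(\E Z_R)^q\le C\big(e^{4\lambda^2R^2}e^{-KR^2}\big)^{q/2}\le C .
\]
The function $y\mapsto y^q$ is subadditive. Applying \eqref{m2} to each $I(\gamma)$, we obtain
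\[
\E Y_t^q\le C\sum_{R\ge1}e^{-qb(R-1)^2/2}\Big(1+\exp\Big(C_2R+q|\lambda|\eps R^2+\frac{(1+\eps)q^2\lambda^2R^2}2\Big)\Big).
\]
This series converges by \eqref{eps}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

Let $q=p/2$, so that $q\lambda^2=T_p-1$, and choose $b\in(q\lambda^2,\tau_\infty-1)$. By Lemma~\ref{lem:path},
\[
\|S_rf\|^2_{H_{\tau(r)}}\le C\|f\|^2_{H_{\tau_0}}Y_t\qquad\text{whenever}\quad\frac b{\tau_\infty-1}\,\theta_t\le\theta_r\le\theta_t .
\]
Taking $r=t$ and using Lemma~\ref{lem:frac} bounds the first term in \eqref{loc}. Finitely many of these intervals of $r$ cover $[t_0,t_1]$, which bounds the second term. The constants depend on the noise only through $\varpi$, and not at all if $p\ge2$. By Section~\ref{sec:approx}, \eqref{loc} holds for general noise.

H\"older's inequality gives
\begin{equation}\label{interp}
\|f\|_{H_\tau}\le\|f\|^{1-\tau'/\tau}\|f\|_{H_{\tau'}}^{\tau'/\tau},\qquad\tau'<\tau .
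\end{equation}
Let $f\in H_{\tau_0}$ and $p\ge2$. By \eqref{conv} and \eqref{energy}, $S^n_tf\to S_tf$ in $L^p(\Omega;L^2)$. By \eqref{loc}, the sequence is bounded in $L^p(\Omega;H_{\tau'})$ for $\tau'$ large. It therefore converges in $L^p(\Omega;H_{2\tau'})$, and in particular
\begin{equation}\label{laplace}
\int_ES^n_tf\;e^{\xi\cdot v}\,\dd z\to\int_ES_tf\;e^{\xi\cdot v}\,\dd z\quad\text{in }L^p(\Omega),\qquad\xi\in\R^N,\ p<\infty .
\end{equation}
Only \eqref{H} is needed for this. The case $\xi=0$ and \eqref{rep} show that mass is conserved.

Finally let $\tau>1$. Choose $p$ with $T_p<\tau$, and take $\tau_0=\tau$ and $\tau_\infty\in(T_p,\tau)$. Then $\tau(t)\le\tau(t_0)<\tau$ on $[t_0,t_1]$. So almost every path is bounded in $H_{\tau(t_0)}$ on that interval, and it is continuous in $H_\tau$ by \eqref{interp}. Linearity and \eqref{loc} show that $f\mapsto S_tf$ is continuous in probability on $H_\tau$, which gives the Feller property.\qed

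\subsection{Exponential damping}

We first obtain decay for a weak Gaussian weight.

\begin{proposition}\label{prop:weak}
Assume \eqref{H} and let $n\ge2$ be even. For every small enough $\eps>0$ there are $C,\kappa>0$ such that
\[
\big(\E\|S_kf\|^n_{H_{1/\eps}}\big)^{1/n}\le Ce^{-\kappa k}\int_E|f|e^{\eps|v|^2}\,\dd z
\]
for all integers $k\ge1$ and all $f\in L^1\cap L^2$ with zero mass. The admissible range of $\eps$ depends only on $N$, $n$ and an upper bound for $|\lambda|$. The constants $C$ and $\kappa$ depend only on these quantities and on $\eps$.
\end{proposition}

\begin{proof}
We may assume that the noise is regular and that $\int|f|e^{\eps|v|^2}\,\dd z=1$. Consider $n$ solutions of \eqref{SDE} driven by the same $\beta$ and by independent copies of $B$. They form a diffusion $(\mathbf X,\mathbf V)$ on $E^n$ with generator
\[
\bv\cdot\nabla_\bx-\bv\cdot\nabla_\bv+\dv_\bv(A(\bx)\nabla_\bv),\qquad
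A(\bx)=I+\frac{\lambda^2}2\big(\sigma(x_i)\sigma(x_l)^*\big)_{1\le i,l\le n}.
\]
By \eqref{H}, $I\le A\le T_nI$. The matrix is uniformly elliptic, even when particles meet, because the thermal noises are independent.

Let $P(\bz,\bz')$ be the transition density at time $1$. Lift the positions to $\R^{nN}$. In the time variable $r=1-e^{-t}$, the process $(\mathbf X_t,e^t\mathbf V_t)$ has generator $\bv\cdot\nabla_\bx+\dv_\bv((1-r)^{-3}A(\bx)\nabla_\bv)$. Apply Theorem~\ref{thm:gauss} at $r=1-e^{-1}$ and sum over the lattice $\Z^{nN}$. We obtain
\begin{equation}\label{P}
c_0\exp\big(-c_0^{-1}|\bv'-e^{-1}\bv|^2\big)\le P(\bz,\bz')\le c_0^{-1}\exp\big(-c_0|\bv'-e^{-1}\bv|^2\big),
\end{equation}
where $c_0>0$ depends only on $N$, $n$ and an upper bound for $|\lambda|$.

Let $\eps\le c_0/4$ and $w(\bz)=e^{\eps|\bv|^2}$. Since $|\bv'|^2\le\frac12|\bv|^2+2|\bv'-e^{-1}\bv|^2$,
\begin{equation}\label{wP}
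w(\bz')P(\bz,\bz')\le c_0^{-1}w(\bz)^{1/2}\exp\big(-\tfrac{c_0}2|\bv'-e^{-1}\bv|^2\big).
\end{equation}
Hence $Pw\le Cw^{1/2}\le\frac12w+C'$. The lower bound in \eqref{P} gives a minorization on every sublevel set of $w$. Thus Theorem~\ref{thm:harris} applies.

By \eqref{rep}, $u_k=\E[(S_kf)^{\otimes n}]$ is the image of $f^{\otimes n}$ under $k$ steps of this chain, and $f^{\otimes n}$ has zero mass. Therefore $\int w|u_{k-1}|\,\dd\bz\le Ce^{-n\kappa k}$ for some $\kappa>0$. One more step and \eqref{wP} give the pointwise bound $|u_k|\le Ce^{-n\kappa k}/w$. Testing against $\varphi^{\otimes n}$, we find
\[
\E\langle S_kf,\varphi\rangle^n\le Ce^{-n\kappa k}\Big(\int_E|\varphi|e^{-\eps|v|^2}\,\dd z\Big)^n .
\]
Let $\varphi$ be the normalized indicator of a ball shrinking to $z$. Lebesgue's differentiation theorem and Fatou's lemma give $\E|S_kf(z)|^n\le Ce^{-n\kappa k}e^{-n\eps|v|^2}$ for almost every $z$. Finally, by Minkowski's inequality,
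\[
\big(\E\|S_kf\|^n_{H_{1/\eps}}\big)^{2/n}\le\int_E\big(\E|S_kf(z)|^n\big)^{2/n}e^{\eps|v|^2}\,\dd z\le Ce^{-2\kappa k}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:loc} now transfers this decay to the sharp weight.

\begin{proposition}\label{prop:decay}
Assume \eqref{H} and \eqref{C}, and let $\tau>T_p$. There are $C,\kappa,L>0$, with $C$ and $\kappa$ depending on the data as in Theorem~\ref{thm:inv}$(ii)$, such that for all $f\in X^\tau_0$,
\begin{align}
\E\|S_tf\|^p_{H_\tau}&\le Ce^{-p\kappa t}\|f\|^p_{H_\tau},&&t\ge0,\label{d1}\\
\E\sup_{t\le r\le t+1}\|S_rf\|^p_{H_\tau}&\le Ce^{-p\kappa t}\|f\|^p_{H_\tau},&&t\ge L+1.\label{d2}
\end{align}
\end{proposition}

\begin{proof}
Let $n$ be the least even integer with $n\ge p$. Take $\eps\le1/(4\tau)$ and $\kappa$ as in Proposition~\ref{prop:weak}. Then $\int|f|e^{\eps|v|^2}\,\dd z\le C\|f\|_{H_\tau}$. Choose $\tau_\infty\in(T_p,\tau)$ and $L\ge1$ with $e^{-2L}/\eps\le\tau-\tau_\infty$.

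Let $t\ge L+1$ and $k=\lfloor t-L\rfloor$, so that $[t,t+1]\subset[k+L,k+L+2]$. Apply \eqref{loc} conditionally on $\cF_k$, with $\tau_0=1/\eps$, $t_0=L$ and $t_1=L+2$. Since $\tau(\cdot)\le\tau$ on $[L,L+2]$, we get
\[
\E\sup_{t\le r\le t+1}\|S_rf\|^p_{H_\tau}\le C\,\E\|S_kf\|^p_{H_{1/\eps}}\le Ce^{-p\kappa k}\|f\|^p_{H_\tau}.
\]
This proves \eqref{d2}, and \eqref{d1} for $t\ge L+1$. For $t\le L+1$, use \eqref{loc} with $\tau_0=\tau_\infty=\tau$.
\end{proof}

\section{Invariant measure}\label{sec:inv}

The next two subsections prove Theorem~\ref{thm:inv}, and the last two prove Theorem~\ref{thm:sharp}.

\subsection{Proof of existence}

Let $\tau>T_p$. For an integer $k\ge0$ and $k\le u\le k+1$, write
\[
S_{t-u,t}\cM-S_{t-k,t}\cM=S_{t-k,t}\big(S_{t-u,t-k}\cM-\cM\big).
\]
The term in parentheses is $\cF_{t-k}$-measurable and has zero mass. By \eqref{loc} it is bounded in $L^p(\Omega;H_\tau)$. By \eqref{d1}, the left-hand side has $p$-th moment at most $Ce^{-p\kappa k}$. Hence
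\[
\fs(t)=\lim_{u\to\infty}S_{t-u,t}\cM
\]
exists in $L^p(\Omega;H_\tau)$, which is complete also when $p<1$.

The limit does not depend on $(p,\tau)$. It is an $\cF_t$-measurable probability density. It lies in $H_\tau$ for every $\tau>1$, because $p$ can be taken small. The process $\fs$ is stationary, since the increments of $\beta$ are. Taking $p=2$ and $\tau$ large, we have convergence in $L^2(\Omega;L^2)$, and therefore $\fs(t)=S_{s,t}\fs(s)$ for $s\le t$. So $\fs$ is a stationary solution, of which we take the continuous version, and $\mu_{\bar\rho}$ is invariant.

\subsection{Proof of the mixing property}

Let $f\in X^\tau_{\bar\rho}$ and $\tau>T_p$. Then
\[
S_tf-\bar\rho\fs(t)=S_t\big(f-\bar\rho\fs(0)\big).
\]
The datum on the right is $\cF_0$-measurable and has zero mass. Since $|\bar\rho|\le C\|f\|_{H_\tau}$, its $p$-th moment in $H_\tau$ is at most $C\|f\|_{H_\tau}^p$. Thus \eqref{d1} gives \eqref{mix}. For any $\tau>1$ some $p>0$ is admissible, and then \eqref{d2} and the Borel-Cantelli lemma give $(iii)$ for every $\kappa'<\kappa$.

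Finally, let $\mu$ be an invariant probability measure on $X^\tau_{\bar\rho}$, and let $\Psi$ be bounded and Lipschitz. By \eqref{mix}, $\E\Psi(S_tf)\to\langle\Psi,\mu_{\bar\rho}\rangle$ for each $f$. Dominated convergence gives
\[
\langle\Psi,\mu\rangle=\int\E\Psi(S_tf)\,\dd\mu(f)\longrightarrow\langle\Psi,\mu_{\bar\rho}\rangle .
\]
Hence $\mu=\mu_{\bar\rho}$.\qed

\subsection{An explicit case}

We prove Theorem~\ref{thm:sharp}$(i)$. By \eqref{rep},
\[
\fs(0)=\cM(v-uF_0),\qquad u=\lambda\int_{-\infty}^0e^r\,\dd\beta_0(r).
\]
The variable $u$ is centered Gaussian with variance $\lambda^2/2$. Completing the square gives $\|\fs(0)\|_{H_\tau}=c\exp\big(u^2/(2(\tau-1))\big)$, with $c=c(N,\tau)$. This has a finite $p$-th moment exactly when $p\lambda^2<2(\tau-1)$. If $|\lambda|\ge\sqrt2$ and $\bar\rho\ne0$, then $\langle\Psi,\mu_{\bar\rho}\rangle=\infty$ for $\Psi=\|\cdot\|_{H_2}$, so \eqref{W1} fails.\qed

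\subsection{Lower bounds}

Let $t>0$, $K\ge1$, let $\nu$ be a unit vector, and let $f\ge0$ be a nonzero element of some $H_{\tau_0}$. Set
\[
\vartheta=1-e^{-2t},\qquad\zeta=2K\theta_t^{-1/2}\nu,\qquad\Lambda=\int_ES_tf\;e^{e^t\zeta\cdot v/2}\,\dd z .
\]
Note that $1/\vartheta=1+1/(2\theta_t)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{low1}
\|S_tf\|_{H_\tau}\ge(\pi\tau)^{-N/4}e^{-\tau K^2/\vartheta}\Lambda .
\end{equation}
Let $\Q'$ be the law of $(z,B)$ under which $z$ has density proportional to $fe^{\zeta\cdot v/2}$ and $B$ is independent with law $\hat\PP^\zeta$. For a regular noise, \eqref{tilt} with $\varphi=1$ reads
\begin{equation}\label{low2}
\Lambda=e^{K^2}\Big(\int_Efe^{\zeta\cdot v/2}\,\dd z\Big)\,\E_{\Q'}\exp\big(\lambda K\theta_t^{-1/2}\nu\cdot M_t\big).
\end{equation}
By Jensen's inequality, the last expectation is at least $e^{\lambda KU}$, where
\[
U=\theta_t^{-1/2}\,\E_{\Q'}[\nu\cdot M_t],\qquad\E U^2\le1 .
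\]
For a general noise, \eqref{laplace} shows that $\Lambda$ is the limit, in every $L^p(\Omega)$, of the quantities $\Lambda^n$ associated with $\sigma^n$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:sharp}$(ii)$.}
Suppose that \eqref{mix} holds. Taking $t=0$ shows that $\E\|\fs(0)\|_{H_\tau}^p<\infty$. Consequently
\begin{equation}\label{absurd}
\E\|S_tf\|^p_{H_\tau}\le C\|f\|^p_{H_\tau}\qquad\text{for all }f\in H_\tau,\ t\ge0 .
\end{equation}
Choose $x_0$ and $\nu$ with $|\sigma(x_0)^*\nu|=1$. Choose a bounded probability density $\phi$ on $\T^N$ so concentrated near $x_0$ that $\bar\sigma=\int\phi\,\sigma\,\dd x$ and $\alpha=|\bar\sigma^*\nu|^2$ satisfy $1+\alpha p\lambda^2/2>\tau$. Let $\psi$ be a bounded, compactly supported probability density on $\R^N$, and take
\[
f(z)=\phi(x)\,\psi(v-\tau\zeta/2)\,e^{-\zeta\cdot v/2}.
\]
Then $\int fe^{\zeta\cdot v/2}\,\dd z=1$ and $\|f\|_{H_\tau}=c\,e^{-\tau K^2/(2\theta_t)}$, with $c$ independent of $K$ and $t$. So \eqref{low1} and \eqref{absurd} give $\E\Lambda^p\le Ce^{p\tau K^2}$.

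Fix $K$ and let $t\to0$. Choose $n=n(t)\to\infty$ such that $\E(\Lambda^n)^p\le2\,\E\Lambda^p$, and consider the characteristics of $\sigma^n$. Since $t|\zeta|\to0$, we have $tV^*\to0$ in probability under $\PP\otimes\Q'$. Hence $\sup_{r\le t}|\sigma^n(X_r)-\sigma(X_0)|\to0$ in mean square. As $X_0$ has density $\phi$, It\^o's isometry gives
\[
U-\theta_t^{-1/2}\,\nu\cdot\int_0^te^r\bar\sigma\,\dd\beta(r)\to0\quad\text{in }L^2(\Omega).
\]
Thus $U$ converges in law to a centered Gaussian variable of variance $\alpha$. By \eqref{low2} and Fatou's lemma,
\[
\exp\big(pK^2(1+\alpha p\lambda^2/2)\big)\le\liminf_{t\to0}\E(\Lambda^n)^p\le2Ce^{p\tau K^2}.
\]
This is impossible for large $K$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:sharp}$(iii)$.}
Fix $t$ with $\vartheta>\tau$, and a probability density $f\in H_2$. Jensen's inequality gives $\int fe^{\zeta\cdot v/2}\,\dd z\ge e^{-cK}$, with $c=c(f,t)$. By \eqref{low2} and Chebyshev's inequality,
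\[
\PP\big(\Lambda\ge e^{K^2-cK-K^{3/2}}\big)\ge1-\lambda^2/K .
\]
This holds for each $\sigma^n$, and hence for $\sigma$. Letting $K\to\infty$ in \eqref{low1}, we get $S_tf\notin H_\tau$ almost surely. Apply this to $f=\fs(0)$, conditionally on $\cF_0$, and use stationarity.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:sharp}$(iv)$.}
Let $\nu$ be the first basis vector. Let $(J_k)_{k\ge1}$ be disjoint open arcs of $\T$, and cut $J_k$ into $n_k$ equal subarcs $J_{k,i}$. Take the fields $F_{k,i}(x)=\one_{J_{k,i}}(x_2)\,\nu$, which satisfy \eqref{H}.

Let $\xi$ be the second coordinate of $X$ when $z$ has law $\cM\,\dd z$, and write $\E_\xi$ for the average over $\xi$. For each $\sigma^n$, this path is affected neither by $\beta$ nor by the change of measure in the direction $\nu$. Each $\xi_r$ is uniformly distributed. We may therefore pass to the limit in \eqref{low2} with $f=\cM$, the exponentials being uniformly integrable. This yields
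\[
\Lambda=e^{K^2/\vartheta}\,\E_\xi\,\mathcal E,\qquad
\mathcal E=\exp\Big(\lambda K\theta_t^{-1/2}\sum_{k,i}\int_0^te^r\one_{J_{k,i}}(\xi_r)\,\dd\beta_{k,i}(r)\Big).
\]
The event $D_k$ that $\xi$ stays in $J_k$ during $[0,t]$ has positive probability $\pi_k$. Choose $K=K_k\ge k$ with $\pi_k\ge e^{-K_k}$, and set $Z_k=\E_\xi[\mathcal E\,|\,D_k]$. Then $\E Z_k=e^{\lambda^2K_k^2/2}$. If $\xi$ and $\xi'$ are independent copies conditioned on $D_k$, then
\[
\frac{\E Z_k^2}{(\E Z_k)^2}=\E_{\xi,\xi'}\exp\Big(\frac{\lambda^2K_k^2}{\theta_t}\int_0^te^{2r}\sum_i\one_{J_{k,i}}(\xi_r)\one_{J_{k,i}}(\xi'_r)\,\dd r\Big).
\]
Almost surely $\xi_r\ne\xi_r'$ for almost every $r$, so this ratio tends to $1$ as $n_k\to\infty$. Choose $n_k$ to make it at most $1+2^{-k}$. By the Borel-Cantelli lemma, almost surely $Z_k\ge\frac12\E Z_k$ for all large $k$. For such $k$, \eqref{low1} gives
\[
\|S_t\cM\|_{H_2}\ge c\,\exp\Big(\Big(\frac{\lambda^2}2-\frac1\vartheta\Big)K_k^2-K_k\Big).
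\]
The right-hand side tends to infinity because $\lambda^2\vartheta>2$.\qed

\appendix

\section{Background material}\label{app}

\subsection{Gaussian bounds}

The upper bound below is \cite[Theorems~4.12 and~4.15]{AIN} and the lower bound is \cite[Theorem~1.2]{DN}. See also \cite{LPP}, which relies on the Harnack inequality of \cite{GIMV}. These results hold for measurable coefficients. We use them for smooth coefficients, for which $\Gamma$ is the transition density of the associated diffusion.

\begin{theorem}\label{thm:gauss}
Let $\mathfrak a(r,x)$ be a symmetric $d\times d$ matrix with $I\le\mathfrak a\le\Lambda_0I$. Let $\Gamma_r(x,v;x',v')$ be the fundamental solution of $(\partial_r+v\cdot\nabla_x)u=\dv_v(\mathfrak a\nabla_vu)$ on $\R^{2d}$, with pole $(x,v)$ at time $0$. There is $c=c(d,\Lambda_0)>0$ such that
\[
c\,r^{-2d}e^{-D/c}\le\Gamma_r(x,v;x',v')\le c^{-1}r^{-2d}e^{-cD},\qquad
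D=\frac{|x'-x-rv|^2}{r^3}+\frac{|v'-v|^2}r .
\]
\end{theorem}

\subsection{Harris' theorem}

We use the following consequence of \cite[Theorem~1.3]{HM}.

\begin{theorem}\label{thm:harris}
Let $P$ be a Markov kernel and let $w\ge1$ satisfy $Pw\le\frac12w+C'$. Suppose that $P(\bz,\cdot)\ge\alpha\pi$ whenever $w(\bz)\le R$, where $R>4C'$, $\alpha>0$ and $\pi$ is a probability measure. Then there are $C,\kappa>0$, depending only on $C'$, $R$ and $\alpha$, such that
\[
\int w\,\dd|\mu P^k|\le Ce^{-\kappa k}\int w\,\dd|\mu|
\]
for all $k\ge0$ and all signed measures $\mu$ of zero mass.
\end{theorem}

\subsection{Martingale estimates}

\begin{lemma}\label{lem:mart}
Let $m$ be a continuous $\R^N$-valued martingale on $[0,t]$ with $m_0=0$. Suppose that $\nu\cdot m$ has quadratic variation at most $c$ for every unit vector $\nu$. Then, for $\xi\in\R^N$ and $y,\eps>0$,
\begin{gather}
\E\sup_{r\le t}e^{\xi\cdot m_r}\le4e^{c|\xi|^2/2},\label{m1}\\
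\E e^{ym^*}\le C(N,\eps)\,e^{(1+\eps)cy^2/2},\label{m2}\\
\PP(m^*>y)\le2Ne^{-y^2/(2Nc)}.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
The exponential martingale gives $\E e^{\xi\cdot m_t}\le e^{c|\xi|^2/2}$. Doob's $L^2$ inequality for the submartingale $e^{\xi\cdot m/2}$ then gives \eqref{m1}. There is a finite set of unit vectors $\nu$ such that $|\eta|\le\sqrt{1+\eps}\,\max_\nu\nu\cdot\eta$ for all $\eta\in\R^N$, so \eqref{m2} follows from \eqref{m1}. Estimate \eqref{m3} is the exponential martingale inequality applied to each coordinate.
\end{proof}

\end{document}
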